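\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\half}{\tfrac12}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title{Real-Time Dynamics with Fermions on a Lattice with an Exact Anomaly Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct real-time lattice equations for quantized fermions coupled to
inhomogeneous classical gauge and Higgs fields, in which the anomaly equation
is exact at finite lattice spacing, at all times and for any Yukawa coupling.
This is impossible with a finite number of mode functions. We keep an infinitely
deep Dirac sea, and show that its back reaction follows from a closed equation
for a finite matrix. There are no doublers, Gauss' law and a positive energy are
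conserved, and solutions exist for all times. The construction covers all
anomaly-free models in $1+1$ dimensions, as well as QED, QCD and the electroweak
$SU(2)$ Higgs model in $3+1$ dimensions. The anomaly equation and Gauss' law
remain exact in discrete time. For the $1+1$ dimensional abelian Higgs model we
also give an algorithm with an exactly conserved positive energy, and prove
convergence of the back reaction in smooth backgrounds.
\end{abstract}

\maketitle

\section{Introduction}

Anomalous fermion production drives electroweak baryogenesis and the chiral
magnetic effect. The Bose fields involved are large, inhomogeneous and out of
equilibrium, and the produced fermions act back on them. This calls for a
regularization in real time which respects the anomaly.

The standard approach goes back to Aarts and Smit \cite{AS}. They treated the Bose
fields classically, as is appropriate for a large number of flavours, and expanded
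Wilson fermions in mode functions. In their simulation of the $1+1$ dimensional
abelian Higgs model the electric charge is conserved exactly and the energy
approximately. The anomalous charge follows the Chern-Simons number at first, and
then drifts away from it. The method has since been made stochastic \cite{BH},
extended to $3+1$ dimensions \cite{ST,TMB}, and improved with overlap fermions
\cite{BV,MMSS}. The latter can be very accurate: agreement with the anomaly at the
level of $10^{-8}$ was found in homogeneous fields \cite{BV}. However, all these
schemes have a Dirac sea with a bottom. As we recall in Sec.~II, the anomaly
equation then cannot be an identity.

Exact anomalies are possible with infinite dimensional Hilbert spaces on the sites
\cite{rotors}, or with continuum fermions in interpolated lattice fields
\cite{cont}. There are also recent hamiltonian formulations of chiral gauge
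theories \cite{Ham}. These define many-body or continuum problems. To our knowledge
none of them has been reduced to closed equations for finite matrices in the
presence of an inhomogeneous Yukawa coupling.

Here we combine an infinite Dirac sea with a finite set of equations. Each component
of the lattice fermion field becomes a chiral field on a short wire, and the Bose
fields enter only through the unitary matrix which joins the wires. The charges,
the energy and the force on the Bose fields then depend only on a finite matrix of
currents, which obeys an exact linear equation. This matrix replaces the mode
functions.

The ingredients are known separately. Networks of chiral channels and light-cone
lattices appear in \cite{network}. A unitary matrix, unlike a hamiltonian, can have
a single Weyl point \cite{floquet}. The one we use is the three dimensional overlap
operator \cite{KN}, whose determinant was proposed as a lattice Chern-Simons term
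in \cite{BN}. For a time dependent scatterer between open leads, the pumped charge
and energy were found in \cite{pump} and the forces in \cite{force}. Anomalous
matching of currents across a junction also occurs in the fermion-rotor system
\cite{rotor}. What is new is the closed system of lattice equations built from these,
and the proof that it satisfies Gauss' law, energy conservation and the anomaly
equation simultaneously.

We first specify the models and put them on the lattice. We then derive the
effective equations and their conservation laws, discretize time, and study the
continuum limit. All results are analytical.

\section{Gauge-Higgs models with chirally coupled fermions}

We work in $d=1$ or $3$ space dimensions, on a torus of side $L$, in the temporal
gauge. Fermions are antiperiodic. The right- and left-handed fields have
$\gamma_5=\sigma=\pm1$ and belong to unitary representations $R$ and $L$ of the
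gauge group. The Dirac hamiltonian is
\begin{equation}
H=-i\gamma_5\sum_j\tau_jD_j+M,\qquad
M=\begin{pmatrix}0&m\\ m^\dagger&0\end{pmatrix}.
\label{H}
\end{equation}
The $\tau_j$ are Pauli matrices for $d=3$, and $\tau_1=1$ for $d=1$. The Yukawa
matrix $m(\phi)$ is gauge covariant and acts trivially on spin. We assume
\begin{equation}
\begin{aligned}
d=1:&\quad \tr_R t^at^b=\tr_L t^at^b \text{ for all generators},\\
d=3:&\quad R\oplus\bar L \text{ is equivalent to its complex conjugate}.
\end{aligned}
\label{cond}
\end{equation}
The first condition is the cancellation of the gauge anomaly. The second holds
for all vector-like theories. It also holds for the electroweak $SU(2)$ theory,
with colour and hypercharge ungauged and with arbitrary Yukawa matrices.

Let $b$ be a global charge which commutes with $M$ and has the value $b_I$ on the
gauge multiplet $I$, of chirality $\sigma_I$. Examples are baryon number and, for
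$M=0$, axial charge. The anomaly equation is
\begin{equation}
Q_b(t)-Q_b(0)=\sum_I\sigma_Ib_I\,[C_I(t)-C_I(0)],
\label{anom}
\end{equation}
where $C_I$ is the Chern-Simons number in the representation $I$. Its sign
convention is fixed by this equation.

The model of \cite{AS} has $d=1$, $D=\partial-iq_\sigma A$, $q_R=-\half$,
$q_L=\half$, $m=G\phi^*$ and the potential $\lambda(|\phi|^2-\half v_B^2)^2$.
Here $C_I=q_IC$ with $C=-\int dx\,A/2\pi$. For $b=1$, Eq.~(\ref{anom}) says that
$Q_f+C$ is constant, where $Q_f$ is the fermion number. The axial charge $Q_5$ of
\cite{AS} equals $-Q_f$.

The limitation of a finite Dirac sea is well known \cite{NN} and can be stated as
follows. Suppose that the fermion Hilbert space is finite dimensional, that the
evolution in a prescribed background is unitary, and that the charge operator
$\hat Q[z]$ depends gauge covariantly on the Bose configuration $z$. Take a history
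from $z$ to a gauge copy $z'$ for which the right hand side of (\ref{anom}) is
$\nu\neq0$. Then $\hat Q[z']$ and $\hat Q[z]$ are unitarily equivalent, so they
have the same trace. The change of $\langle\hat Q\rangle$, averaged over an
orthonormal basis of initial states, is therefore zero. Hence some state violates
(\ref{anom}) by at least $|\nu|$ after one transition. If the history is repeated,
the change never exceeds $2\|\hat Q[z]\|$, so eventually every state violates it.
This applies to Wilson, staggered and overlap fermions alike.

\section{On the lattice in real-time}

The Bose fields $z=(U,\phi)$ live on a spatial lattice with spacing $a$ and $N$
sites. Let $T_j\psi(x)=U_j(x)\psi(x+a\hat\jmath)$. In each representation $I$ define
\begin{equation}
X_I=1+\sum_j\left[\half(1-\tau_j)T_j+\half(1+\tau_j)T_j^\dagger-1\right],
\qquad V_I=X_I(X_I^\dagger X_I)^{-1/2}.
\label{X}
\end{equation}
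For $d=1$ this is simply $V_I=T^\dagger$. For $d=3$ we restrict to admissible gauge
fields, whose plaquettes satisfy $\|1-U_p\|<\epsilon$ in each representation, with
a fixed $\epsilon<1/30$. Then $X^\dagger X\ge1-30\epsilon$ and $V_I$ is
exponentially local. This is the theorem of \cite{HJL} for the four dimensional
Wilson operator, which reduces to $X\oplus X^\dagger$ on fields independent of $x_4$
with $U_4=1$. The lattice Chern-Simons number is
\begin{equation}
C_I=-\frac{1}{2\pi}\arg\det X_I ,
\label{CS}
\end{equation}
followed continuously in time. It changes by an integer between gauge copies. In
the abelian model it equals $q_IC$ up to a constant, with $C=-a\sum_xA_x/2\pi$ as
in \cite{AS}. For $d=3$ it is the definition of \cite{BN}, which tends to the
continuum Chern-Simons number for smooth fields \cite{CL,BN}.

The kinetic and Yukawa terms are represented by the unitary matrices
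\begin{equation}
V=V_R\oplus V_L^\dagger,\qquad Y=\frac{1-iaM}{\sqrt{1+a^2M^2}},\qquad
W=\begin{pmatrix}0&Y\\ V&0\end{pmatrix}.
\label{W}
\end{equation}
The matrix $W$ acts on two copies of the space of lattice spinors. For each index
of $W$ we introduce a wire $0\le s\le\ell$, with $\ell=a/2$, which carries a canonical
fermion field. The field equation and boundary condition are
\begin{equation}
(\partial_t+\partial_s)\psi(s,t)=0,\qquad \psi(0,t)=W(t)\,\psi(\ell,t).
\end{equation}
A fermion thus passes alternately through $Y$ and $V$. Gauge and global symmetries
act site by site, in the same way for all $s$ and on both copies. In terms of
$\chi(t)=\psi(\ell,t)$ we have $\psi(s,t)=\chi(t+\ell-s)$ and
\begin{equation}
\chi(t+\ell)=W(t)\chi(t).
\label{chi}
\end{equation}
Since $W$ is unitary, this preserves the anticommutation relations.

For static fields, an eigenvalue $e^{-i\theta}$ of $W$ gives the infinite tower of
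levels $E_j=(\theta+2\pi j)/\ell$, $j\in\mathbb Z$. Equivalently, $e^{-iaE}$ is an
eigenvalue of $VY$. The vacuum has all negative levels filled. On smooth fields
$VY=1-iaH+O(a^2)$, so the classical continuum limit is (\ref{H}).

To see that there are no doublers, take $U=1$ and constant $M$. At momentum $k$,
\[
V=\cos\theta_k-i\gamma_5\,\hat n\cdot\tau\,\sin\theta_k,\qquad
\cos\theta_k=\frac{B}{\sqrt{B^2+\sum_j\sin^2ak_j}},\qquad
B=1-\sum_j(1-\cos ak_j),
\]
with $\hat n$ a unit vector. Because $M$ anticommutes with $\gamma_5$, the hermitian
part of $VY$ is $\cos\theta_k\,(1+a^2M^2)^{-1/2}$. For an eigenvalue $m^2$ of $M^2$
this gives
\begin{equation}
\cos aE=\frac{\cos\theta_k}{\sqrt{1+a^2m^2}} .
\end{equation}
Now $\cos\theta_k=1$ only at $k=0$, since $B<0$ at the other points where all
sines vanish. Low-lying levels therefore occur only near $k=0$, where
$E^2=k^2+m^2+O(a^2)$.

\section{Effective equations of motion}

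We consider states whose two-point function has the short distance singularity of
the vacuum,
\begin{equation}
\Sigma_{ij}(t,\eta)\equiv
\half\big\langle[\chi_j^\dagger(t+\half\eta),\chi_i(t-\half\eta)]\big\rangle
=\frac{\delta_{ij}}{2\pi i\eta}+J_{ij}(t)+i\eta\,\Theta_{ij}(t)+O(\eta^2).
\label{Sigma}
\end{equation}
They need not be gaussian. The hermitian matrix $J$ contains the normal ordered
currents, and $\tr\Theta$ is the energy density on the wires. The charge belonging
to a hermitian matrix $\xi$ is
\begin{equation}
Q_\xi(t)=\int_0^\ell ds\,\langle{:}\psi^\dagger\xi\psi{:}\rangle
=\int_t^{t+\ell}du\,\tr\xi J(u).
\label{Q}
\end{equation}

The usual initial states are of this form. In the vacuum, on an eigenvector of
$W(0)$ with $0<\theta<2\pi$,
\begin{equation}
\Sigma=-\frac1{2\ell}\sum_j{\rm sgn}(E_j)\,e^{iE_j\eta}
=\frac{e^{i(\theta-\pi)\eta/\ell}}{2i\ell\sin(\pi\eta/\ell)},
\qquad J=\frac{\theta-\pi}{2\pi\ell}.
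\label{vac}
\end{equation}
The limits $\theta\to0,2\pi$ describe an empty and a filled zero mode. Each particle
adds $1/\ell$ to $J$ and each antiparticle $-1/\ell$. A thermal state adds
$\ell^{-1}\sum_j{\rm sgn}(E_j)\,n_F(|E_j|)$, with $n_F$ the Fermi-Dirac distribution.

We now show that the equation for $J$ closes. Let $W(t)$ be continuous and piecewise
smooth; the isolated kinks do not affect integrals such as (\ref{Q}). Define the
hermitian matrix
\[
\omega=\frac{i}{2\pi}W^\dagger\dot W ,
\]
and write $W_\pm=W(t\pm\half\eta)$. By (\ref{chi}),
$\Sigma(t+\ell,\eta)=W_-\Sigma(t,\eta)W_+^\dagger$. Since
$W_-W_+^\dagger=1+2\pi i\eta\,W\omega W^\dagger+O(\eta^2)$, the form (\ref{Sigma})
is preserved, and its term of order $\eta^0$ gives
\begin{equation}
J(t+\ell)=W(t)\,[J(t)+\omega(t)]\,W(t)^\dagger .
\label{J}
\end{equation}
No approximation has been made. The term $\omega$ comes from the pole in
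(\ref{Sigma}), that is, from the infinite depth of the sea.

The energy also depends only on $J$. The matrix $W_+^\dagger W_-$ is inverted by
$\eta\to-\eta$, so it equals $\exp[2\pi i\eta\,\omega+O(\eta^3)]$. The term of order
$\eta$ in $\tr\Sigma(t+\ell,\eta)=\tr[\Sigma(t,\eta)W_+^\dagger W_-]$ then gives
\begin{equation}
\tr\Theta(t+\ell)-\tr\Theta(t)=\pi\tr(2J\omega+\omega^2)
=\pi\tr J(t+\ell)^2-\pi\tr J(t)^2 .
\label{Theta}
\end{equation}
Hence $\tr\Theta-\pi\tr J^2$ has period $\ell$. Up to a constant fixed by the
initial state, the fermion energy takes the Sugawara form \cite{Sug}
\begin{equation}
E_f(t)=\pi\int_t^{t+\ell}du\,\tr J(u)^2\ \ge0 .
\label{Ef}
\end{equation}

It remains to specify the force on the Bose fields. A variation $\delta z$ shifts
the levels by $\delta\theta/\ell$, and corresponds to the perturbation
$\chi^\dagger\,iW^\dagger\delta W\,\chi$ at the junction. By (\ref{J}) its expectation
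value differs on the two sides of the junction. We define the force by the mean of
the two values,
\begin{equation}
F\cdot\delta z=-\tr\big[\bar J\,iW^\dagger\delta W\big],\qquad
\bar J=J+\half\omega .
\label{F}
\end{equation}
This weighting is the one required by the energy balance (\ref{Theta}). In the
static vacuum, $F$ is minus the gradient of the vacuum energy
$\sum(\theta-\pi)^2/4\pi\ell$.

The Bose energy is $E_b=\half|p|^2+\cU(z)$ with $p=\dot z$. The metric is the usual
gauge invariant one, flat for $\phi$ and bi-invariant for the links; $U(1)$ may be
non-compact. The potential $\cU\ge0$ is smooth and gauge invariant, and contains the
gradient, plaquette and Higgs terms. For $d=3$ we take it to be defined on an open
set of admissible fields and to diverge at the boundary of that set, as in
\cite{Lu}. The Bose equation is
\begin{equation}
\dot p=-\nabla\cU+F,
\label{Bose}
\end{equation}
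where $\dot p$ is the covariant acceleration. Eqs.~(\ref{J}), (\ref{F}) and
(\ref{Bose}) are the effective equations of motion. Only the two diagonal blocks
of $J$, in the sense of (\ref{W}), enter the charges and the force. The off-diagonal
blocks decouple and contribute a constant to $E_f$, so they may be dropped.

\section{Exact conservation laws}

Let $P_x$ be the projector on the site $x$. A gauge transformation has a site-diagonal
generator $\xi$, and changes the Bose fields by $\delta_\xi z$, with
$\delta_\xi W=i[\xi,W]$.

\medskip\noindent
{\bf Result 1.} {\it Assume (\ref{cond}). For any initial $z,p$ of finite energy and
any smooth hermitian $J$ on $[0,\ell]$, the effective equations have a unique
solution for all $t\ge0$, with the following properties.

(a) The energy $E_b+E_f$ is constant.

(b) For every gauge generator $\xi$, the quantity $Q_\xi-p\cdot\delta_\xi z$ is
constant. Gauss' law, which sets it to zero, is therefore preserved at each site.

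(c) The charge $Q_{bP_x}$ at the site $x$ obeys the local anomaly equation
\begin{equation}
\dot Q_{bP_x}=\sum_y j_{xy}+\sum_I\sigma_Ib_I\,c_I(x),\qquad
c_I(x)=\frac{i}{4\pi}\tr P_x\big(\dot V_IV_I^\dagger+V_I^\dagger\dot V_I\big),
\label{local}
\end{equation}
with a local, gauge invariant current $j_{xy}=-j_{yx}$. The density $c_I$ is
independent of the Higgs field and of the fermion state, and $\sum_xc_I(x)=\dot C_I$.
Hence (\ref{anom}) holds exactly. Part (c) also holds in any prescribed background.}
\medskip

The derivation starts from one identity. For a unitary matrix $w(t)$ write
\[
\cA_\xi[w]=\frac{i}{4\pi}\tr\xi\,(\dot ww^\dagger+w^\dagger\dot w).
\]
Since $J(t)=\bar J-\half\omega$ and $J(t+\ell)=W(\bar J+\half\omega)W^\dagger$,
Eq.~(\ref{Q}) gives, for every hermitian $\xi$,
\begin{equation}
\dot Q_\xi=\tr\xi\,(W\bar JW^\dagger-\bar J)+\cA_\xi[W].
\label{master}
\end{equation}
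The functional $\cA$ is additive under direct sums, and invariant under conjugation
of $\xi$ and $w$ by a constant unitary matrix. From its definition,
\begin{equation}
\cA_\xi[w^\dagger]=-\cA_\xi[w],\qquad \cA_{\xi^T}[w^T]=\cA_\xi[w].
\label{sym}
\end{equation}

{\it The Yukawa coupling drops out.} The matrices $\xi$ we need act equally on both
copies and commute with $\gamma_5$. From (\ref{W}),
$\cA_\xi[W]=\cA_\xi[V]+\cA_\xi[Y]$. Because $\gamma_5Y\gamma_5=Y^\dagger$, we have
$\cA_\xi[Y]=\cA_\xi[Y^\dagger]=-\cA_\xi[Y]$, which must then vanish. Thus
\begin{equation}
\cA_\xi[W]=\cA_\xi[V_R]-\cA_\xi[V_L]
\label{RL}
\end{equation}
for any Higgs field, including one with zeros.

{\it Anomaly equation.} Take $\xi=bP_x$. Then (\ref{RL}) is the last term in
(\ref{local}). Define
\[
j_{xy}={\rm Re}\tr\big[b\bar J\,(P_yW^\dagger P_xW-P_xW^\dagger P_yW)\big].
\]
This is antisymmetric, gauge invariant and as local as $W$. Since $b$ commutes with
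$W$, its sum over $y$ is the first term in (\ref{master}). Finally
$\sum_xc_I(x)=(i/2\pi)\,\partial_t\ln\det V_I=\dot C_I$. This proves (c).

{\it Gauss' law.} For a gauge generator,
$iW^\dagger\delta_\xi W=\xi-W^\dagger\xi W$. Gauge invariance of $E_b$, together with
(\ref{F}) and (\ref{Bose}), gives
\begin{equation}
\frac{d}{dt}(p\cdot\delta_\xi z)=F\cdot\delta_\xi z
=\tr\xi\,(W\bar JW^\dagger-\bar J).
\label{noether}
\end{equation}
By (\ref{master}) it remains to show that (\ref{RL}) vanishes.

For $d=1$, the matrices $\dot V_IV_I^\dagger$ and $V_I^\dagger\dot V_I$ are
site-diagonal, with entries $-U^\dagger\dot U$ and $-\dot UU^\dagger$ in the Lie
algebra. So (\ref{RL}) is a linear combination of the differences
$\tr_Rt^at^b-\tr_Lt^at^b$, which are zero.

For $d=3$, the shift in the conjugate representation is $(T_j^\dagger)^T$. Using
$\tau_2\tau_j^T\tau_2=-\tau_j$ in (\ref{X}) we find $X_{\bar I}=\tau_2X_I^T\tau_2$.
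The unitary factor of a transposed matrix is the transposed unitary factor, so
$V_{\bar I}=\tau_2V_I^T\tau_2$. The generator in $\bar I$ is $-\xi^T$. By
(\ref{sym}), conjugating the representation therefore reverses the sign of $\cA$.
It follows that (\ref{RL}) equals $\cA_\xi[V_{R\oplus\bar L}]$. By (\ref{cond})
this equals its own negative, and so it vanishes. This proves (b).

{\it Energy and existence.} From (\ref{Theta}) and (\ref{F}),
\[
\dot E_f=2\pi\tr\bar J\omega=-F\cdot\dot z=-\dot E_b ,
\]
which is (a). On each interval $[n\ell,(n+1)\ell]$ the matrix $J$ is already known
from the preceding one. There (\ref{Bose}) is an ordinary differential equation with
smooth coefficients. Since $E_f\ge0$, both $|p|$ and $\cU$ are bounded in terms of
the initial energy. So $(z,p)$ stays in a compact subset of its domain, and the
unique solution extends over the whole interval. Induction on $n$ completes the
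derivation. In particular, for $d=3$ the fields stay admissible and $W$ stays local.

The charge in (c) is the ordinary fermion charge (\ref{Q}), which is invariant also
under large gauge transformations. When an eigenvalue of $W$ winds once around the
circle, its whole tower of levels moves by one step. A fermion then emerges from the
sea and leaves no hole behind. This is how the obstruction of Sec.~II is avoided.

\section{Integration algorithms}

We take a time step $h=\ell/\kappa$, with any integer $\kappa\ge1$, and set $t_n=nh$.
Between $t_n$ and $t_{n+1}$ the Bose fields move freely along a geodesic, as in the
usual leapfrog algorithm. At $t_n$ the momentum jumps from $p_n^-$ to $p_n^+$. The
fermion force and update are
\begin{equation}
\bar J_n=J_n+\alpha_n,\qquad
F_n\cdot\delta z=-\tr[\bar J_n\,iW_n^\dagger\delta W_n],\qquad
J_{n+\kappa}=W_n\bar J_nW_n^\dagger+\beta_n .
\label{step}
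\end{equation}
Here $\alpha_n$ and $\beta_n$ approximate $\half\omega$ and $\half W\omega W^\dagger$.
We use two choices.

Algorithm I is explicit. With integrals along the free motion, it is
\[
\alpha_n=\frac1{2h}\int_{t_{n-1}}^{t_n}\!dt\,\omega,\qquad
\beta_n=\frac1{2h}\int_{t_n}^{t_{n+1}}\!dt\,W\omega W^\dagger,\qquad
p_n^+=p_n^-+h(F_n-\nabla\cU).
\]
Its charges are $Q_{\xi,n}=h\tr\xi\,(\alpha_n+J_n+\dots+J_{n+\kappa-1})$.

In algorithm II, $\alpha_n=\half\omega$ is evaluated at $z_n$ with the velocity
$\bar p_n=\half(p_n^++p_n^-)$, and $\beta_n=W_n\alpha_nW_n^\dagger$. For the Bose
potential we use the auxiliary variable method of \cite{SAV}. Fix $c>0$, put
$u_n=\nabla\sqrt{\cU+c}$ at $z_n$, start from $\zeta_0=\sqrt{\cU+c}$, and set
\[
\zeta_{n+1}=\zeta_n+h\,u_n\cdot\bar p_n,\qquad
p_n^+=p_n^-+h\,[F_n-(\zeta_n+\zeta_{n+1})u_n].
\]
Its charges are $Q_{\xi,n}=h\tr\xi\,(J_n+\dots+J_{n+\kappa-1})$.

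\medskip\noindent
{\bf Result 2.} {\it Both algorithms preserve Gauss' law exactly. Algorithm I
satisfies (\ref{anom}) exactly, as well as (\ref{local}) with $c_I$ integrated over
each step. For $d=3$ these statements hold as long as the fields are admissible. In
the model of \cite{AS}, algorithm II is uniquely solvable at every step and
conserves exactly both
\begin{equation}
Q_{f,n}+\half(C_{n-1}+C_n)\qquad\text{and}\qquad
E_n=\half|p_n^-|^2+\zeta_n^2+\pi h\sum_{j=n}^{n+\kappa-1}\tr J_j^2 .
\label{disc}
\end{equation}}

For both algorithms (\ref{step}) gives
\[
Q_{\xi,n+1}-Q_{\xi,n}=h\tr\xi\,(W_n\bar J_nW_n^\dagger-\bar J_n)+
\begin{cases}
h\tr\xi(\alpha_{n+1}+\beta_n)=\int_{t_n}^{t_{n+1}}dt\,\cA_\xi[W]&\text{(I)},\\[2pt]
h\tr\xi(\alpha_n+\beta_n)=h\,\cA_\xi[W]\big|_{z_n,\bar p_n}&\text{(II)}.
\end{cases}
\]
Free motion conserves $p\cdot\delta_\xi z$. By (\ref{noether}), the jump changes it
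by the first term on the right. For gauge generators $\cA_\xi[W]$ vanishes for every
configuration and velocity, so Gauss' law follows. Taking $\xi=bP_x$ gives the
anomaly equation as before. In the model of \cite{AS}, $\cA_1[W]=-\dot C$, where $C$
is linear in $z$, and $\bar p_n=(z_{n+1}-z_{n-1})/2h$. In algorithm II the fermion
number thus changes by $-\half(C_{n+1}-C_{n-1})$, which gives the first invariant.

The last term of $E_n$ changes by
\[
\pi h\tr\big[(\bar J_n+\alpha_n)^2-(\bar J_n-\alpha_n)^2\big]=-hF_n\cdot\bar p_n .
\]
The first two terms change by
$(p_n^+-p_n^-)\cdot\bar p_n+h(\zeta_n+\zeta_{n+1})\,u_n\cdot\bar p_n=hF_n\cdot\bar p_n$.
So $E_n$ is constant. Finally, the step amounts to the linear equation
\[
(2+hg+h^2u_nu_n^T)\,\bar p_n=2p_n^-+h\big(F_n|_{\alpha_n=0}-2\zeta_nu_n\big),
\qquad g(\delta z,\delta z)=\frac{\tr\delta W^\dagger\delta W}{4\pi}\ge0 ,
\]
whose matrix is positive definite. This establishes Result 2.

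Conservation of $E_n$ bounds $p$, $\zeta$ and $J$ for all times and every $\kappa$.
Note that $\zeta^2$ equals $\cU+c$ only up to discretization errors. For $d=1$ the
form $g$ does not couple different sites or links, so the linear equation is solved
in $O(N)$ operations. Since $W$ is sparse, a full step takes $O(N^2)$ operations,
as it does with mode functions. The storage is $O(\kappa N^2)$.

\section{Continuum limit in $1+1$ dimensions}

We finally show that the equations reproduce the continuum back reaction in the
abelian model. Let $A(x,t)$ and $m(x,t)$ be prescribed and smooth. Let them vanish for
$t\le0$, when the fermions are in the vacuum. On the lattice we use their values at
the link centres and sites. Lengths in logarithms are in units of the inverse gauge
coupling.

We first define the continuum observables. With $\cM=M-\gamma_5qA$, the correlator
$\Gamma_{\sigma\sigma'}(x,y,t)=\half\langle[\psi^\dagger_{\sigma'}(y),\psi_\sigma(x)]\rangle$
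obeys
\begin{equation}
(\partial_t+\sigma\partial_x+\sigma'\partial_y)\Gamma_{\sigma\sigma'}
=-i[\cM(x)\Gamma-\Gamma\cM(y)]_{\sigma\sigma'} .
\label{transport}
\end{equation}
Initially $\Gamma=\gamma_5/[2iL\sin(\pi r/L)]$, where $r=x-y$. The solution is $C^2$
away from $r=0$, and near $r=0$ it has the familiar Hadamard form
\begin{equation}
\Gamma_{\sigma\sigma}=\frac{\sigma}{2\pi ir}+f_\sigma\,r\ln|r|+g_\sigma,\qquad
\Gamma_{RL}=\Big[\frac{m(x)}{2\pi}+f\,r\Big]\ln|r|+S,
\label{had}
\end{equation}
with $C^2$ functions $f_\sigma,f,g_\sigma,S$ of $(x,y,t)$.

To verify this, expand the coefficient of $\ln|r|$ in powers of $r$. The leading
off-diagonal coefficients $m/2\pi$ and $m^*/2\pi$ cancel the $1/r$ terms in
(\ref{transport}). At each order the diagonal equations then fix the diagonal
coefficients by integration along light rays, giving zero at order $r^0$. The
off-diagonal equations contain $\pm2\partial_r$ and fix the off-diagonal coefficients
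of the next order. Stop after order $r^4$, and multiply the singular terms by a smooth
cutoff in $r$. The remainder solves (\ref{transport}) with smooth data and a $C^2$
source, so it is $C^2$.

The renormalized condensate is $S$ at $y=x$. The gauge invariant point-split densities
are $\rho_\sigma=g_\sigma(x,x)-\sigma q_\sigma A/2\pi$. The limit $r\to0$ of
(\ref{transport}) gives
\begin{equation}
(\partial_t+\sigma\partial_x)\rho_\sigma
=\sigma\Big[2\,{\rm Im}(mS^*)-\frac{q_\sigma\dot A}{2\pi}\Big].
\label{ward}
\end{equation}
The lattice counterpart of $\Gamma$ is the block $K$ of $J$ which arrives at $Y$.

\medskip\noindent
{\bf Result 3.} {\it At fixed $L$, uniformly in $x$ and on bounded time intervals,
\begin{equation}
K_{\sigma\sigma}(x,x)=\rho_\sigma+O(a\ln^2a),\qquad
K_{RL}(x,x)=S+\frac{m}{2\pi}(\ln2a-\gamma_E)+O(a\ln^2a),
\label{conv}
\end{equation}
with $\gamma_E$ Euler's constant. The forces per unit length on $A$ and on $m$
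converge at the same rate to $q_R\rho_R-q_L\rho_L$ and
$-2\,{\rm Re}(S\,\delta m^*)$, once the logarithm is absorbed in
\begin{equation}
v_B^2=v^2+\frac{G^2}{2\pi\lambda}(\ln2a-\gamma_E),
\label{vB}
\end{equation}
with $v$ held fixed.}
\medskip

Applying (\ref{J}) twice gives
$K(t+a)=V[Y(K+\omega_Y)Y^\dagger+\omega_V]V^\dagger$. Here $\omega_Y$ and $\omega_V$
are the blocks of $\omega$; the $Y$ terms are taken at $t$ and the $V$ terms at
$t+a/2$. Both blocks are site-diagonal and $O(a)$. In components,
\begin{equation}
K_{\sigma\sigma'}(x+\sigma a,y+\sigma'a,t+a)
=K_{\sigma\sigma'}-ia[\cM(x)K-K\cM(y)]_{\sigma\sigma'}+O(a^2|K|)+O(a)\,\delta_{xy}.
\label{K}
\end{equation}
The right hand side is evaluated at $(x,y,t)$. Its third term is linear in $K$ and
its fourth is independent of $K$. We construct an approximate solution and then
bound the error. Write $\cL=\ln(L/a)$ and take $|r|\le L/2$.

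{\it Approximate solution.} With $\Psi$ the digamma function, define a lattice
logarithm by $\Lambda(r)=\ln2a+\Psi(r/2a)$ for $r\ge a$ and
$\Lambda(r)=\Lambda(2a-r)$ for $r\le0$. It satisfies
$\Lambda(0)=\Lambda(2a)=\ln2a-\gamma_E$ and, for $r\ne0$,
\begin{equation}
\Lambda(r+2a)-\Lambda(r)=\frac{2a}{r},\qquad \Lambda(r)=\ln|r|+O(a/|r|).
\label{Lambda}
\end{equation}
Let $\tilde K_{\sigma\sigma}$ be $\Gamma_{\sigma\sigma}$ for $r\neq0$ and zero for
$r=0$. Let $\tilde K_{RL}$ be $\Gamma_{RL}$ with $m\ln|r|$ replaced by $m\Lambda(r)$,
the difference being switched off smoothly between $|r|=L/4$ and $L/3$. Fix
$\tilde K_{LR}$ by hermiticity. For $t\le0$ the wires join into two circles of length
$L$ carrying free chiral fields, so $K=\tilde K$ there.

We claim that $\tilde K$ satisfies (\ref{K}) up to a residual
\begin{equation}
O\Big(\frac{a^2\cL}{|r|+a}\Big).
\label{res}
\end{equation}
First let $|r|\le4a$, where the claim is $O(a\cL)$. In the diagonal entries the pole
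is the same on both sides, and in the gauge term it is multiplied by
$A(x)-A(y)=O(r)$. In the $RL$ entry, the increment of $m\Lambda/2\pi$ and the term
$-ia[m(x)\tilde K_{LL}-\tilde K_{RR}m(y)]$ both contribute $am/\pi r$, or zero if
$r=0$. All other terms are $O(a\cL)$.

For $|r|>4a$, expand along the step and use (\ref{transport}). Apart from the term
$m\ln|r|$, second derivatives along the step are $O(\cL/|r|)$. For that term,
(\ref{Lambda}) reproduces the derivative of the logarithm exactly. Replacing
$\ln|r|$ by $\Lambda$ in terms with an explicit factor $a$ costs $O(a^2/|r|)$, and
switching off the replacement costs $O(a^2)$. Also $a^2|\tilde K|=O(a^2\cL/|r|)$.
This proves (\ref{res}). The sum of (\ref{res}) over all lattice values of $r$ is
$O(a\cL^2)$.

{\it Error bound.} Define
\[
\Delta_1(t)=\max|K_{RL}-\tilde K_{RL}|,\qquad
\Delta_2(t)=a\sum_r\max|K_{\sigma\sigma}-\tilde K_{\sigma\sigma}| .
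\]
The maxima run over positions and time steps up to $t$. In $\Delta_2$ they are taken
at fixed $r$, and also over $\sigma$. A diagonal entry keeps its value of $r$ under
(\ref{K}). Summing over the $O(1/a)$ steps, and then over $r$, gives
\[
\Delta_2(t)\le c\,a\sum_{t'<t}(\Delta_1+\Delta_2)(t')+c\,a\cL^2 ,
\]
with $c$ independent of $a$. An $RL$ entry moves from $r$ to $r+2a$, so it meets each
value of $r$ modulo $L$ a bounded number of times. Summing along its path gives
\[
\Delta_1(t)\le c\,a\sum_{t'<t}\Delta_1(t')+c\,\Delta_2(t)+c\,a\cL^2 .
\]
Inserting the first inequality in the second, Gronwall's lemma yields
$\Delta_1+\Delta_2=O(a\cL^2)$. This proves the second equation in (\ref{conv}). It
also shows that $K_{\sigma\sigma}(x,x)=O(\cL^2)$.

The diagonal entries of $\omega_V$ are $-\sigma aq_\sigma\dot A/2\pi$, and those of
$\omega_Y$ are $O(a^2)$. The increment of $K_{\sigma\sigma}(x,x)$ in one step is therefore
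\[
\sigma a\Big[2\,{\rm Im}\big(mK_{RL}(x,x)^*\big)-\frac{q_\sigma\dot A}{2\pi}\Big]
+O(a^2\cL^2).
\]
The logarithm in $K_{RL}$ drops out of the imaginary part. Summing over the steps and
comparing with (\ref{ward}) gives the first equation in (\ref{conv}).

Finally, $iY^\dagger\delta Y=a\,\delta M+O(a^2)$, and $iV^\dagger\delta V$ is diagonal
with entries $-\sigma aq_\sigma\delta A$. On a site, the two blocks of $\bar J$ differ
from $K$, taken at the same time or half a step earlier, by $O(a\cL)$. By (\ref{F})
the forces per unit length are thus $q_RK_{RR}-q_LK_{LL}$ and
$-2\,{\rm Re}(K_{RL}\,\delta m^*)$, to the stated accuracy. The logarithmic part
derives from the potential $G^2|\phi|^2(\ln2a-\gamma_E)/2\pi$, which (\ref{vB})
cancels. This establishes Result 3.

\section{Conclusions and outlook}

We replaced the mode functions of real-time lattice fermions by a matrix of currents,
which describes an infinite Dirac sea without approximation. The anomaly equation is
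then an identity, locally and through any number of sphaleron transitions. For the
model of \cite{AS} we obtained an algorithm which conserves Gauss' law, $Q_f+C$ and a
positive discrete energy exactly, at the same order of cost per step. In $3+1$
dimensions, the change of baryon number in the $SU(2)$ Higgs model is given exactly
by that of a lattice Chern-Simons number, for arbitrary Yukawa matrices.

Several questions remain. The force (\ref{F}) is part of the definition of the
semiclassical model; we have not derived it from a lattice theory with quantized
Bose fields. Convergence was proved for prescribed backgrounds in $1+1$ dimensions,
not for the coupled system. In $3+1$ dimensions we have only locality, the absence
of doublers and the classical continuum limit. Gauging the full Standard Model group
violates (\ref{cond}), and would require a local correction which cancels (\ref{RL}).
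The practical accuracy of the algorithms has still to be tested numerically.

\end{document}
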